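\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{Lemma}{Lemma}[section]
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\essinf}{ess\,inf}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\lK}{\underline h^K_i}
\newcommand{\uK}{\overline h^K_i}
\newcommand{\htop}{\underline h^i_{\rm top}}
\newcommand{\vl}{\underline{\rm v}_i}

\begin{document}

\title{Entropy and the growth of unstable manifolds:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zang proved that the entropy of an ergodic measure of a $C^2$ diffeomorphism is at most the volume growth of the $i$-th local unstable manifolds plus the remaining positive Lyapunov exponents, and likewise with topological or fibered entropy in place of volume growth. That proof rests on the Ledrappier--Young entropy formula. We give a short proof which uses neither this formula, nor holonomies, nor dimensions of measures. It works for $C^{1+\alpha}$ diffeomorphisms and allows zero exponents.
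\end{abstract}

\section{Introduction}

The entropy of a smooth system is limited by its expansion. The Margulis--Ruelle inequality \cite{Rue78} measures the expansion on tangent vectors, through the positive Lyapunov exponents. Newhouse \cite{New88} measured it by the volume growth of sub-manifolds, and Cogswell \cite{Cog00} showed that local unstable manifolds suffice. Bounds mixing exponents and volume growth were obtained under partial hyperbolicity or domination by Hua--Saghin--Xia \cite{HSX08}, Saghin \cite{Sag14} and Guo--Liao--Sun--Yang \cite{GLSY18}.

Zang \cite{Zan} established a mixed bound for every $C^2$ diffeomorphism. The proof compares the growth of unstable manifolds with their partial entropy, and then invokes the formula of Ledrappier and Young \cite{LY1,LY2}. Most of the difficulty lies in that formula. It requires Lipschitz holonomies, transverse dimensions, an induction over the exponents, and a separate analysis of the zero exponent. Brown \cite{Bro22} extended the holonomy estimates to class $C^{1+\alpha}$. Recently Tong \cite{Ton26} proved the formula for $C^1$ diffeomorphisms with dominated splitting, working with fake foliations and H\"older holonomies.

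In this paper we prove Zang's theorem directly, in class $C^{1+\alpha}$.

\begin{maintheorem}
Let $\mu$ be an ergodic probability measure of a $C^{1+\alpha}$ diffeomorphism $f$ of a compact manifold $M$, where $\alpha>0$. Let $\lambda_1>\dots>\lambda_u$ be its positive exponents, with Oseledets spaces $E^1,\dots,E^u$. For $1\le i\le u$ and almost every $x$, the volume growth, the topological entropy and the fibered entropies of the $i$-th local unstable manifold of $x$ are all at least
\[
h(f,\mu)-\chi_i,\qquad\text{where}\quad \chi_i=\sum_{j=i+1}^u\lambda_j\dim E^j .
\]
\end{maintheorem}

The idea is to give each point a label describing its position modulo a lattice of mesh about $\delta$. The labels have entropy about $\chi_i$ per unit time, \emph{whatever the value of $\delta$}. Two $\delta$-close orbits with equal labels can separate only in the direction of the $i$-th unstable manifold. So, as $\delta\to0$, the labelled past of a point determines its local unstable manifold, while the chain rule shows that entropy $h(f,\mu)-\chi_i$ remains.

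\subsection{Definitions}

We use the quantities of \cite{Zan}. Let $d=\dim M$. On an invariant Borel set $R_\mu$ of full measure, which we shrink when convenient, we have the Oseledets splitting $E^1\oplus\dots\oplus E^l$ with exponents $\lambda_1>\dots>\lambda_l$. For $1\le i\le u$ and $x\in R_\mu$, the set
\[
W^i(x)=\Big\{y:\ \limsup_{n\to\infty}\tfrac1n\log\dist(f^{-n}x,f^{-n}y)\le-\lambda_i\Big\}
\]
is an injectively immersed sub-manifold. Write $D(x,s)$ for its intrinsic open balls and $\vol$ for its volume. Let $W^i_\rho(x)$ be the component of $x$ in $W^i(x)\cap B(x,\rho)$; it contains $D(x,\rho)$. Fix a measurable $r>0$ such that $W^i_{r(x)}(x)$ is embedded, and put
\begin{align*}
B(x,n,\tau)&=\{y\in M:\ \dist(f^kx,f^ky)\le\tau\text{ for }0\le k<n\},\\
V^i(x,n,\tau)&=B(x,n,\tau)\cap W^i_{r(x)}(x).
\end{align*}

Fix any measurable partition $\xi$ \emph{subordinate} to $W^i$: for almost every $x$, the atom $\xi(x)$ is a neighborhood of $x$ in $W^i(x)$. Such partitions exist \cite[Lemma 9.1.1]{LY2}. We may assume that the atoms of $\xi$ in $R_\mu$ are the fibers of a Borel map. Denote the conditional measures by $\mu_x$.

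For $0<\theta<1$, let $N_\theta(x,n,\tau)$ be the least number of sets $V^i(y,n,\tau)$, $y\in R_\mu$, whose union has $\mu_x$-mass at least $\theta$. Let $\sep(n,\tau,Y)$ be the largest size of an $(n,\tau)$-separated subset of $Y$. The \emph{entropy along $W^i$}, the \emph{lower fibered Katok entropy}, the \emph{lower topological entropy} and the \emph{lower volume growth} are
\begin{align*}
h_i(x)&=\lim_{\tau\to0}\liminf_{n\to\infty}-\tfrac1n\log\mu_x(V^i(x,n,\tau)),\\
\lK(x)&=\inf_\theta\lim_{\tau\to0}\liminf_{n\to\infty}\tfrac1n\log N_\theta(x,n,\tau),\\
\htop(x)&=\inf_\rho\lim_{\tau\to0}\liminf_{n\to\infty}\tfrac1n\log\sep(n,\tau,W^i_\rho(x)),\\
\vl(x)&=\inf_\rho\liminf_{n\to\infty}\tfrac1n\log^+\vol(f^nW^i_\rho(x)).
\end{align*}
Using $\limsup$ in the second line defines $\uK(x)\ge\lK(x)$. In \cite{Zan} these functions are replaced by their almost everywhere values. We argue pointwise and do not need to know that they are constant.

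\subsection{Main results}

Throughout, $f$, $\mu$ and $i$ are as in the Main Theorem, whose precise form is the following.

\begin{theoremalph}\label{A}
For almost every $x$:
\begin{enumerate}
\item $h_i(x)\ge h(f,\mu)-\chi_i$;
\item $\lK(x)\ge\essinf h_i$;
\item $\htop(x)\ge\lK(x)$ and $\vl(x)\ge\lK(x)$.
\end{enumerate}
\end{theoremalph}

The further statements of \cite{Zan} follow with little more work.

\begin{theoremalph}\label{B}
Almost everywhere, $h_i=\lK=\uK$ and $h_u=h(f,\mu)$. If $f$ is $C^2$ and $\gamma_j\le\dim E^j$ are the transverse dimensions of Ledrappier and Young, then almost everywhere
\[
h(f,\mu)-\sum_{j=i+1}^u\lambda_j\gamma_j=\lK\le\min\{\htop,\vl\}.
\]
\end{theoremalph}

\subsection{Remarks}

Theorem \ref{A} uses Oseledets' theorem, Pesin's unstable manifold theorem and textbook ergodic theory. It uses none of the entropy results of \cite{LY1,LY2}. Theorem \ref{B} is not needed for the Main Theorem. It identifies our quantities with those of \cite{LY2}, and for this it quotes the same two results of \cite{LY2} as \cite{Zan} does.

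The new part is the labelling argument of Section \ref{transverse}. It uses Ma\~n\'e's partition \cite{Man81} and Ruelle's covering count \cite{Rue78}. The labels are in the spirit of coding with side information \cite{SW73} and of state estimation through a channel of finite capacity \cite{MP16}. Lemma \ref{local} is a conditional version of the Brin--Katok lower bound \cite{BK83}. Its Borel--Cantelli comparison with a product of conditional probabilities is classical \cite{AC88}, and a comparison of this kind is also central to \cite{Ton26}. Sections \ref{katok} and \ref{growth} condense the covering arguments of \cite{Zan}, which go back to \cite{Kat80,New88,Cog00}; similar covers appear in \cite{BO24}.

\section{Basic properties}

Fix $0<a<b<\lambda_i$ such that no exponent lies in $[a,\lambda_i)$. We use the unstable manifold theorem in the following form; see \cite[\S\S5--6]{Rue79}, \cite{BP07} or \cite[\S8]{LY2}.

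\begin{Lemma}[Pesin theory]\label{pesin}
The following hold on an invariant set of full measure.
\begin{enumerate}
\item[(a)] Every neighborhood of $x$ in $W^i(x)$ contains, for some $s>0$, the set
\[
S(x,s)=\{y\in M:\ \dist(f^{-n}x,f^{-n}y)\le se^{-an}\text{ for all }n\ge0\}.
\]
\item[(b)] For each $\eps>0$ there is a measurable $\ell\ge1$ with $\ell\circ f\le e^\eps\ell$ such that, for $0<s\le1/\ell(x)$ and $n\ge0$,
\[
f^{-n}D(x,s)\subset D(f^{-n}x,\ell(x)s),\qquad \vol D(x,s)\ge(s/\ell(x))^d .
\]
\end{enumerate}
\end{Lemma}

Part (a) is the dynamical characterization of the local manifold. Part (b) expresses that, in Lyapunov charts, this manifold is a Lipschitz graph of tempered size which is contracted by $f^{-1}$.

For a Borel set $A$ of positive measure, let $t$ be the first return time, $g=f^t$ the return map, and $\nu=\mu|_A/\mu(A)$. After removal of a null set, $g$ is a bijection of $A$. It is ergodic, and the formulas of Kac and Abramov \cite{Abr59} read
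\begin{equation}\label{kac}
\int t\,d\nu=\frac1{\mu(A)},\qquad h(g,\nu)=\frac{h(f,\mu)}{\mu(A)}<\infty .
\end{equation}
Entropies $H$ of partitions of $A$ refer to $\nu$, and $\beta\le\zeta$ means that $\zeta$ refines $\beta$; see \cite{Roh67} for the usual rules. We identify a function $Z:A\to\{1,2,\dots\}$ with its partition into level sets. Gibbs' inequality, with weights proportional to $k^{-1-\eps}$, gives
\begin{equation}\label{gibbs}
H(Z)\le c_\eps+(1+\eps)\int\log Z\,d\nu,\qquad c_\eps=\log\sum_{k\ge1}k^{-1-\eps}.
\end{equation}

The next lemma turns conditional entropy into a pointwise bound.

\begin{Lemma}\label{local}
Let $\cP$ be a countable partition of $A$ with finite entropy, such that $t$ is constant on its atoms. Let $\zeta$ be a measurable partition of $A$ with $\xi|_A\le\zeta$ and $\zeta\vee\cP\le g^{-1}\zeta$. Then $h_i(x)\ge\mu(A)H(\cP\mid\zeta)$ for almost every $x\in A$.
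\end{Lemma}

\begin{proof}
Fix $\eps>0$. Choose compact subsets of finitely many atoms of $\cP$, with union $K$ so large that $\cQ=\{K\}\cup\{P\setminus K:P\in\cP\}$ has entropy less than $\eps$. For small $\tau$, two $2\tau$-close points in the same atom of $\cQ$ lie in the same atom of $\cP$. Define $p=\nu(P\mid\zeta)$ on each $P\in\cP$ and $q=\nu(Q)$ on each $Q\in\cQ$. Put $p_n=\prod_{k<n}p\circ g^k$ and $\cP^n=\bigvee_{k<n}g^{-k}\cP$, and define $q_n$ and $\cQ^n$ likewise.

Each function $1_P/p$ is $g^{-1}\zeta$-measurable and has conditional expectation at most $1$ given $\zeta$. Conditioning successively on $g^{-(n-1)}\zeta,\dots,\zeta$ and $\xi|_A$, we get for almost every $x$
\begin{equation}\label{cyl}
\int_C\frac{d\mu_x}{p_n}\le1\qquad\text{for all }n\text{ and all }C\in\cP^n .
\end{equation}

Fix $0<c<\mu(A)$. For large $m$ let $n=\lfloor cm\rfloor$, and let $A_m$ be the set of points of $A$ whose $n$-th return occurs before time $m$. Let $y\in M$. If two points of $A_m\cap B(y,m,\tau)$ share an atom of $\cQ^n$, they share an atom of $\cP^n$. Indeed, if they share an atom of $\cP^k$ with $k<n$, their $k$-th returns are simultaneous, hence $2\tau$-close, hence in one atom of $\cP$. The values of $q_n$ on the atoms of $\cQ^n$ sum to at most $1$, so \eqref{cyl} gives
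\[
\int_{A_m\cap B(y,m,\tau)}\frac{q_n}{p_n}\,d\mu_x\le1 .
\]
Integrate in $y$ against $\mu_x$, exchange the two integrals, and average over $x$:
\[
\int_{A_m}\mu_x(B(x,m,\tau))\,\frac{q_n(x)}{p_n(x)}\,d\mu(x)\le1 .
\]
By \eqref{kac} and the ergodic theorem, almost every $x\in A$ lies in $A_m$ for all large $m$. Markov's inequality and Borel--Cantelli then give
\[
\mu_x(B(x,m,\tau))\le m^2p_n(x)/q_n(x)\qquad\text{for all large }m .
\]
Since $-\frac1n\log p_n\to H(\cP\mid\zeta)$ and $-\frac1n\log q_n\to H(\cQ)$, we obtain $h_i(x)\ge c\,(H(\cP\mid\zeta)-\eps)$. Let $\eps\to0$ and $c\to\mu(A)$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Each item has its own subsection.

\subsection{$h_i\ge h(f,\mu)-\chi_i$}\label{transverse}

We may assume that $\mu$ has no atoms, since otherwise $h(f,\mu)=0$. Fix $\eps>0$ and put
\[
h_\eps=h(f,\mu)-(1+\eps)(\chi_i+\eps)-\eps .
\]
It suffices to find, inside any set $X$ of positive measure, a set $A$ of positive measure on which $h_i\ge h_\eps$ almost everywhere.

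\medskip\noindent\textbf{Step 1: an almost affine return map.}
Take a ball $U$, relatively compact in a coordinate chart, with $\mu(X\cap U)>0$. We regard $U$ as a subset of $\mathbb R^d$ with the Euclidean norm. For $x\in U\cap R_\mu$, let $\pi_x$ be the projection onto $\bigoplus_{j>i}E^j_x$ along $\bigoplus_{j\le i}E^j_x$. By Oseledets' theorem there is a measurable $n_0(x)$ such that, whenever $n\ge n_0(x)$ and $f^nx\in U$:
\begin{enumerate}
\item[(O1)] $\|Df^n_x\pi_x\|\le e^{bn}$, and $|Df^n_xw|\ge12e^{bn}|w|$ for $w\in\ker\pi_x$;
\item[(O2)] the cube $[0,3)^d$ can be partitioned into at most $e^{(\chi_i+\eps)n}$ Borel \emph{tiles} of diameter at most $1$, whose images under $Df^n_x\pi_x$ have diameter at most $1/6$.
\end{enumerate}
For (O2), note that the image of the cube lies in a sum of balls of radii $e^{\lambda_jn+o(n)}$ in the spaces $E^j_{f^nx}$, $j>i$. So it splits into $e^{\chi_in+o(n)}$ sets of diameter at most $1/6$. Pull these back and refine by a fixed partition of the cube.

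By Lemma \ref{pesin}(a) there are constants $\kappa\ge1$, $s>0$ and a Borel set $A\subset X\cap U\cap R_\mu$ of positive measure such that
\begin{equation}\label{choice}
n_0(x)\le\kappa,\qquad\|\pi_x\|\le\kappa,\qquad S(x,s)\cap R_\mu\subset\xi(x)\qquad(x\in A).
\end{equation}
Intersect $A$ with a tiny ball around a non-periodic point of $A$ in the support of $\mu|_A$. This ensures that
\[
\overline A\subset U,\qquad \diam A\le1,\qquad t\ge\kappa,\qquad(1+c_\eps)\mu(A)\le\eps .
\]
In particular (O1) and (O2) hold on $A$ with $n=t(x)$. Write
\[
L_x=Df_x^{t(x)},\qquad T_x=L_x\pi_x=\pi_{gx}L_x .
\]

Let $\cP$ be the partition of $A$ which records $t(x)$, together with the entries of $x$ and of $T_x$ to precision $e^{-Ct(x)}$. The $C^{1+\alpha}$ norm of $f^n$ grows at most exponentially, and $a/b<1$. So if $C$ is large, any $x,y$ in the same atom satisfy
\begin{gather}
|gx-gy-L_x(x-y)|\le\frac{|x-y|}{6\kappa},\qquad\|T_x-T_y\|\le\frac16,\label{affine}\\
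\dist(f^kx,f^ky)\le s|x-y|^{a/b}\qquad(0\le k\le t(x)).\label{between}
\end{gather}
At most $e^{C'n}$ atoms have $t\le n$, for some $C'$. Numbering the atoms by increasing $t$, we see from \eqref{kac} and \eqref{gibbs} that $H(\cP)<\infty$. After refining $\cP$ by a finite partition, we also have $h_\nu(g,\cP)>h(g,\nu)-1$.

\medskip\noindent\textbf{Step 2: the labels.}
In each atom $P\in\cP$ choose a point $z$, and number the tiles which (O2) provides for $T_z$. For $\delta>0$ and $x\in P$, let $Z_\delta(x)$ be the number of the tile containing $x/\delta$ modulo $3\mathbb Z^d$. Then $\log Z_\delta\le(\chi_i+\eps)t$. By \eqref{kac} and \eqref{gibbs},
\begin{equation}\label{cost}
H(Z_\delta)\le c_\eps+\frac{(1+\eps)(\chi_i+\eps)}{\mu(A)}\qquad\text{for every }\delta>0 .
\end{equation}
Call a pair $(x,y)$ in $A$ \emph{aligned} if $|x-y|\le\delta$ or $|\pi_x(x-y)|\le\frac12|x-y|$.

\begin{Lemma}\label{cone}
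If $(x,y)$ is aligned and $x,y$ share an atom of $\cP\vee Z_\delta$, then $(gx,gy)$ is aligned and
\[
|x-y|\le\max\{\delta,\ e^{-bt(x)}|gx-gy|\}.
\]
\end{Lemma}

\begin{proof}
Put $v=x-y$, $v'=gx-gy$ and $t=t(x)$. By \eqref{affine},
\[
|\pi_{gx}v'|\le|T_xv|+|v|/6 .
\]

Suppose that $|v|\le\delta$. The reductions $\bar x,\bar y\in[0,3)^d$ of $x/\delta,y/\delta$ lie in one tile. The vector $v/\delta-(\bar x-\bar y)$ belongs to $3\mathbb Z^d$ and has norm at most $2$, so it is zero. Hence $|T_zv|\le\delta/6$, then $|T_xv|\le\delta/3$, and finally $|\pi_{gx}v'|\le\delta/2$. Thus $(gx,gy)$ is aligned, whether or not $|v'|\le\delta$.

Otherwise $|v-\pi_xv|\ge|v|/2$, and (O1) and \eqref{affine} give
\[
|v'|\ge6e^{bt}|v|-e^{bt}|v|-|v|\ge4e^{bt}|v|\ge2|\pi_{gx}v'| .\qedhere
\]
\end{proof}

\noindent\textbf{Step 3: the entropy left by the labelled past.}
Let $\cR=\cP\vee Z_\delta$, and let $\cQ$ be a finite partition of $A$ into sets of diameter at most $\delta$. By the chain rule and the invariance of $\nu$,
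\[
\sum_{k<n}H\Big(\cR\Bigm|g^k\cQ\vee\bigvee_{j=1}^kg^j\cR\Big)
=H\Big(\bigvee_{k<n}g^{-k}\cR\Bigm|\cQ\Big)\ge n\,h_\nu(g,\cP)-H(\cQ).
\]
So infinitely many terms on the left exceed $h(g,\nu)-1$. Choose one with index $k=k_\delta\ge1/\delta$, and let $\eta_\delta$ be its conditioning partition. Since $H(\cR\mid\eta_\delta)\le H(\cP\mid\eta_\delta)+H(Z_\delta)$, we obtain from \eqref{kac} and \eqref{cost}
\begin{equation}\label{left}
\mu(A)H(\cP\mid\eta_\delta)\ge h_\eps .
\end{equation}

Define $t_j(x)$ by $g^{-j}x=f^{-t_j(x)}x$. If $x,y$ share an atom of $\eta_\delta$, then $g^{-k}x$ and $g^{-k}y$ are $\delta$-close, hence aligned. Lemma \ref{cone} applies at each of the next $k$ steps. As $|x-y|\le1$, it yields
\begin{equation}\label{past}
|g^{-j}x-g^{-j}y|\le\max\{\delta,\ e^{-bt_j(x)}\}\qquad(0\le j\le k_\delta).
\end{equation}

\medskip\noindent\textbf{Step 4: letting $\delta\to0$.}
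The partition
\[
\zeta=\bigvee_{j\ge0}g^j(\xi|_A)\vee\bigvee_{j\ge1}g^j\cP
\]
satisfies the hypotheses of Lemma \ref{local}.

\begin{Lemma}\label{limit}
If $\beta$ is a finite Borel partition of $A$ into unions of atoms of $\zeta$, then $H(\beta\mid\eta_\delta)\to0$ as $\delta\to0$.
\end{Lemma}

\begin{proof}
By Lusin's theorem there is a compact $K\subset A$, with $\nu(K)$ as close to $1$ as we wish, on which $\beta$ and each $g^j\cP$, $j\ge1$, are locally constant. We claim that, for small $\delta$, points of $K$ sharing an atom of $\eta_\delta$ share an atom of $\beta$.

If not, let $(x,y)\in K\times K$ be a limit of counterexamples with $\delta\to0$. Then $\beta(x)\ne\beta(y)$, while $x,y$ share an atom of every $g^j\cP$, $j\ge1$. Each $t_j$ is locally constant on $K$, so \eqref{past} passes to the limit:
\[
|g^{-j}x-g^{-j}y|\le e^{-bt_j}\quad\text{for all }j\ge0,\qquad\text{where }t_j=t_j(x)=t_j(y).
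\]
For $t_{j-1}\le n\le t_j$, inequality \eqref{between} now gives
\[
\dist(f^{-n}x,f^{-n}y)\le se^{-at_j}\le se^{-an}.
\]
Hence $g^{-j}y\in S(g^{-j}x,s)$ for every $j\ge0$, and $g^{-j}y\in\xi(g^{-j}x)$ by \eqref{choice}. So $\zeta(x)=\zeta(y)$, a contradiction.

By the claim, $H(\beta\mid\eta_\delta)\le H(\{K,A\setminus K\})+\nu(A\setminus K)\log\#\beta$ for small $\delta$. This bound tends to $0$ as $\nu(K)\to1$.
\end{proof}

Since $H(\cP\mid\eta_\delta)\le H(\cP\mid\beta)+H(\beta\mid\eta_\delta)$, Lemma \ref{limit} and \eqref{left} give $\mu(A)H(\cP\mid\beta)\ge h_\eps$. Letting $\beta$ increase to $\zeta$, we get $\mu(A)H(\cP\mid\zeta)\ge h_\eps$. By Lemma \ref{local}, $h_i\ge h_\eps$ almost everywhere on $A$. This proves item 1.

\subsection{$\lK\ge\essinf h_i$}\label{katok}

Fix a typical point $x$. Call a measurable set $G\subset W^i(x)\cap R_\mu$ \emph{small} if its intrinsic diameter is less than $\inf_Gr$. Countably many small sets carry $\mu_x$, and each satisfies
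\begin{equation}\label{small}
G\cap B(y,n,\tau)\subset V^i(y,n,\tau)\qquad(y\in G).
\end{equation}

Let $c<\essinf h_i$ and $0<\theta<1$. For $\mu_x$-almost every $y$ we have $\mu_y=\mu_x$ and $h_i(y)>c$. So there are $\tau>0$ and small sets $G_1,\dots,G_k$, whose union has mass at least $1-\theta/2$, such that for all large $n$
\[
\mu_x(V^i(y,n,2\tau))\le e^{-cn}\qquad\text{for all }y\in G_1\cup\dots\cup G_k .
\]
By \eqref{small}, any ball $B(z,n,\tau)$ meets each $G_j$ in a set of mass at most $e^{-cn}$. Hence $\theta/2\le ke^{-cn}N_\theta(x,n,\tau)$, and $\lK(x)\ge c$.

\subsection{$\htop\ge\lK$ and $\vl\ge\lK$}\label{growth}

A typical $x$ lies in the support of $\mu_x$ for the topology of $W^i(x)$. Given $\rho,\eps>0$, we can therefore choose a small set $G\subset D(x,\rho/2)$ and $0<\theta<\mu_x(G)$, such that the function $\ell$ of Lemma \ref{pesin}(b) is bounded on $G$ by a constant $\ell_0$.

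By \eqref{small}, the sets $V^i(y,n,\tau)$ centered on a maximal $(n,\tau)$-separated subset of $G$ cover $G$. Thus $N_\theta(x,n,\tau)\le\sep(n,\tau,W^i_\rho(x))$, which gives $\lK(x)\le\htop(x)$.

For the volume, fix $\tau$ and put $s_n=e^{-2\eps n}$. Since $\ell\le\ell_0e^{\eps n}$ on $f^nG$, Lemma \ref{pesin}(b) shows that, for large $n$ and all $y\in G$,
\[
f^{-n}D(f^ny,2s_n)\subset V^i(y,n,\tau)\cap W^i_\rho(x),\qquad
\vol D(f^ny,s_n)\ge(\ell_0e^{3\eps n})^{-d}.
\]
Take a maximal disjoint family of discs $D(f^ny,s_n)$ with $y\in G$. These lie in $f^nW^i_\rho(x)$, and the doubled discs cover $f^nG$. Hence
\[
N_\theta(x,n,\tau)\le(\ell_0e^{3\eps n})^d\,\vol(f^nW^i_\rho(x)).
\]
As $\eps$ and $\rho$ are arbitrary, $\lK(x)\le\vl(x)$. Theorem \ref{A} and the Main Theorem are proved.\qed

\section{Proof of Theorem \ref{B}}

Let $\hat V(x,n,\tau)$ be the Bowen ball in $W^i(x)$ for the intrinsic distances of the leaves. Let $\hat\xi\le f^{-1}\hat\xi$ be the increasing subordinate partition of \cite[Lemma 9.1.1]{LY2}, with conditional measures $\hat\mu_x$, and put $\hat h_i=H_\mu(f^{-1}\hat\xi\mid\hat\xi)$. We quote two facts.
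\begin{itemize}
\item By \cite[Proposition 7.2.1 and \S9]{LY2}, whose proof needs only $C^{1+\alpha}$ Pesin theory,
\begin{equation}\label{LY}
\lim_{\tau\to0}\limsup_{n\to\infty}-\tfrac1n\log\hat\mu_x(\hat V(x,n,\tau))=\hat h_i\qquad\text{almost everywhere.}
\end{equation}
\item If $f$ is $C^2$, then $h(f,\mu)=\hat h_i+\sum_{j=i+1}^u\lambda_j\gamma_j$ by \cite[Theorem C$'$]{LY2}.
\end{itemize}

\begin{proof}
For small $\tau$ we have $\hat V(x,n,\tau)\subset V^i(x,n,\tau)\subset\xi(x)\cap\hat\xi(x)$, and on the last set $\mu_x$ and $\hat\mu_x$ are proportional. So $h_i$ is the same for $\xi$ and $\hat\xi$, and $h_i\le\hat h_i$ by \eqref{LY}. Now apply Lemma \ref{local} to $\hat\xi$, with $A=M$, $\zeta=\hat\xi$ and finite partitions $\cP$ increasing to $f^{-1}\hat\xi$. It gives $h_i\ge\hat h_i$. With Theorem \ref{A}(2) we obtain $h_i=\hat h_i\le\lK$.

Next fix a typical $x$, a small set $G$ and $0<\theta<\mu_x(G)$. Let $c>\hat h_i$ and $\tau>0$. By \eqref{LY}, for large $n$ the points $y\in G$ with $\mu_x(B(y,n,\tau/2))\ge e^{-cn}$ have mass at least $\theta$. A maximal $(n,\tau)$-separated set of such points has at most $e^{cn}$ elements, so $N_\theta(x,n,\tau)\le e^{cn}$ by \eqref{small}. Hence $\uK\le\hat h_i$, and
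\[
h_i=\lK=\uK=\hat h_i .
\]

Since $\hat\xi$ is increasing, $\hat h_i=h_\mu(f,\hat\xi)\le h(f,\mu)$. As $\chi_u=0$, Theorem \ref{A}(1) then gives $h_u=h(f,\mu)$. The assertion about the $\gamma_j$ follows from the second quoted fact and Theorem \ref{A}(3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr59} L. M. Abramov, The entropy of a derived automorphism, \emph{Dokl. Akad. Nauk SSSR} 128 (1959), 647--650.

\bibitem{AC88} P. Algoet and T. Cover, A sandwich proof of the Shannon--McMillan--Breiman theorem, \emph{Ann. Probab.} 16 (1988), 899--909.

\bibitem{BP07} L. Barreira and Ya. Pesin, \emph{Nonuniform Hyperbolicity}, Cambridge University Press, 2007.

\bibitem{BO24} S. Ben Ovadia, Tubular dimension: leaf-wise asymptotic local product structure, and entropy and volume growth, arXiv:2402.02496.

\bibitem{BK83} M. Brin and A. Katok, On local entropy, in \emph{Geometric Dynamics}, Lecture Notes in Math. 1007, Springer, 1983, 30--38.

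\bibitem{Bro22} A. Brown, Smoothness of stable holonomies inside center-stable manifolds, \emph{Ergodic Theory Dynam. Systems} 42 (2022); arXiv:1608.05886.

\bibitem{Cog00} K. Cogswell, Entropy and volume growth, \emph{Ergodic Theory Dynam. Systems} 20 (2000), 77--84.

\bibitem{GLSY18} X. Guo, G. Liao, W. Sun and D. Yang, On the hybrid control of metric entropy for dominated splittings, \emph{Discrete Contin. Dyn. Syst.} 38 (2018), 5011--5019.

\bibitem{HSX08} Y. Hua, R. Saghin and Z. Xia, Topological entropy and partially hyperbolic diffeomorphisms, \emph{Ergodic Theory Dynam. Systems} 28 (2008), 843--862.

\bibitem{Kat80} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980), 137--173.

\bibitem{LY1} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms, Part I, \emph{Ann. of Math.} 122 (1985), 509--539.

\bibitem{LY2} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms, Part II, \emph{Ann. of Math.} 122 (1985), 540--574.

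\bibitem{Man81} R. Ma\~n\'e, A proof of Pesin's formula, \emph{Ergodic Theory Dynam. Systems} 1 (1981), 95--102.

\bibitem{MP16} A. Matveev and A. Pogromsky, Observation of nonlinear systems via finite capacity channels: constructive data rate limits, \emph{Automatica} 70 (2016), 217--229.

\bibitem{New88} S. Newhouse, Entropy and volume, \emph{Ergodic Theory Dynam. Systems} 8$^*$ (1988), 283--299.

\bibitem{Roh67} V. A. Rokhlin, Lectures on the entropy theory of measure-preserving transformations, \emph{Russian Math. Surveys} 22:5 (1967), 1--52.

\bibitem{Rue78} D. Ruelle, An inequality for the entropy of differentiable maps, \emph{Bol. Soc. Brasil. Mat.} 9 (1978), 83--87.

\bibitem{Rue79} D. Ruelle, Ergodic theory of differentiable dynamical systems, \emph{Publ. Math. IH\'ES} 50 (1979), 27--58.

\bibitem{Sag14} R. Saghin, Volume growth and entropy for $C^1$ partially hyperbolic diffeomorphisms, \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 3789--3801.

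\bibitem{SW73} D. Slepian and J. Wolf, Noiseless coding of correlated information sources, \emph{IEEE Trans. Inform. Theory} 19 (1973), 471--480.

\bibitem{Ton26} Y. Tong, Ledrappier--Young entropy formula for $C^1$ diffeomorphisms with dominated splitting, Part 3: full formula with arbitrary multiplicities, arXiv:2610.31086.

\bibitem{Zan} Y. Zang, Entropies and volume growth of unstable manifolds, arXiv:1912.13189.

\end{thebibliography}

\end{document}
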